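\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of M\"obius orthogonality]{A short proof of M\"obius orthogonality for the Thue--Morse sequence along $\floor{n^c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shubin's theorem that $t(\floor{n^c})$ is orthogonal to the M\"obius function for every $1<c<2$, where $t$ is the Thue--Morse sequence. Dirichlet's approximation theorem reduces the problem to an estimate for a bounded number of consecutive terms of $t$.
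\end{abstract}

\maketitle

\section{Introduction}

Let $s(n)$ be the number of ones in the binary expansion of $n$. Its parity $t(n)\in\{0,1\}$ is the Thue--Morse sequence:
$$
	t(0),\,t(1),\,t(2),\ldots \;=\; 0,1,1,0,1,0,0,1,\ldots
$$
It is a basic example of an \textit{automatic sequence}. Mauduit and Rivat~\cite{MR} proved that it is equidistributed along the primes. M\"ullner~\cite{Mul} proved that every automatic sequence is orthogonal to the M\"obius function $\mu$, as Sarnak's conjecture predicts for sequences of zero entropy.

Sparse subsequences of $t$ may fall outside that conjecture. The sequence $t(n^2)$ is normal~\cite{DMR}, and so is $t(\floor{n^c})$ for $1<c<3/2$~\cite{MuSp}. In the range $1<c<2$, Spiegelhofer~\cite{Sp20} showed that $t(\floor{n^c})$ takes each of its values with density $1/2$. M\"obius orthogonality was obtained for the squares in~\cite{DMRS}, and for the Piatetski-Shapiro numbers $\floor{n^c}$ by Shubin~\cite{Sh}. Our aim is a simpler proof of the last result.

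\begin{theorem}[Shubin] \label{thm1}
	For every fixed $c\in(1,2)$,
	$$
		\sum_{n\les N}\mu(n)\,t(\floor{n^c})=o(N)\qquad\text{as } N\to+\infty.
	$$
\end{theorem}

We in fact show that every multiplicative $g:\N\to\C$ with $|g|\les1$ satisfies
\begin{equation}\label{general}
	\sum_{n\les N}g(n)\,t(\floor{n^c})=\frac12\sum_{n\les N}g(n)+o(N).
\end{equation}
The case $g=1$ is Spiegelhofer's density theorem, without its error term.

The only earlier proof of Theorem~\ref{thm1} known to us is the one in~\cite{Sh}. It develops a two-dimensional version of the level of distribution estimate of~\cite{Sp20}, through iterated van der Corput differencing and several rounds of discrepancy estimates. Other extensions of~\cite{Sp20}, to arithmetic progressions and primes in general bases, are given in~\cite{Tou,MuSh}. (The paper~\cite{MuSh} also reports a recent preprint on sums of digits of polynomial values, which we have not seen.)

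We assume no result about digits. Apart from classical facts on primes, we quote only Dirichlet's approximation theorem, Weyl's criterion, the second derivative test and the Gowers--Cauchy--Schwarz inequality. We do not recover the power saving in the auxiliary estimate for Beatty sequences in~\cite{Sh}, which the theorem does not require.

\subsection{Sketch of the proof}

For real $x\ges0$ put
$$
	u(x):=(-1)^{s(\floor{x})}=1-2t(\floor{x}).
$$
As in~\cite{Sh}, the multiplicative function is removed by the criterion of Daboussi, Delange, K\'atai, Bourgain, Sarnak and Ziegler~\cite{DD,Kat,BSZ}. The primes in~\cite{Sh} grow like a power of $N$, whereas ours are fixed. The following form of the criterion is known (compare~\cite[Proposition~2.14]{FKL}), and we include its short proof.

\begin{proposition}\label{prop1}
	Let $F:\N\to[-1,1]$. Suppose that for every $\varepsilon>0$, all but finitely many pairs of primes $p>q$ satisfy
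	\begin{equation}\label{corr}
		\limsup_{X\to+\infty}\frac1X\biggl|\sum_{n\les X}F(pn)F(qn)\biggr|\les\varepsilon.
	\end{equation}
	Then $\sum_{n\les N}g(n)F(n)=o(N)$ for every multiplicative $g$ with $|g|\les1$.
\end{proposition}

The main work is the following correlation estimate.

\begin{proposition}\label{prop2}
	Let $1<c<2$ and $0<\varepsilon<1$. There is a finite set $\Gamma=\Gamma(c,\varepsilon)$ such that, for any fixed $a>0$ and $\gamma\in(0,1)\setminus\Gamma$,
	$$
		\biggl|\sum_{N<n\les2N}u(an^c)\,u(\gamma an^c)\biggr|\les\varepsilon N
	$$
	for all sufficiently large real $N$.
\end{proposition}

We set aside a \textit{bounded} number of the lowest digits of $\floor{an^c}$, which form an integer $\ell(n)$. The highest digits of $\floor{an^c}$ and $\floor{\gamma an^c}$ are locally constant, and we divide the remaining ones into groups $0,1,\ldots,m$, where $m=m(c)$. On a typical short interval we find, for each $j$, a single shift $n\mapsto n+k_j$ which preserves group $j$ and increases $\ell(n)$ by exactly $1$. On a typical grid $n+r_0k_0+\dots+r_mk_m$ of bounded size, the summand therefore equals
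$$
	\pm\, u(\ell(n)+r_0+\dots+r_m)\,b_0(\bm r)\cdots b_m(\bm r),
$$
where $b_j$ does not depend on $r_j$. The average of such an expression is at most a box norm of $u$, and this norm is small.

Several of these ideas come from earlier work. Linearizing $n^c$ in this problem goes back to~\cite{Sp14}, and discarding rare long carries to Mauduit and Rivat~\cite{MR}. Removing blocks of digits with Dirichlet's theorem until a Gowers norm remains is the method of~\cite{Sp20}. Shifts preserving a block in both factors are used in~\cite{Sh}, following~\cite{DMS}. The Gowers uniformity of $t$ is due to Konieczny~\cite{Kon}. Our simplification is to prescribe also the effect of each shift on the lowest digits (Lemma~\ref{shifts}). The shifts then need not be equidistributed in any sense, and only finitely many values of $\gamma$ have to be excluded.

\subsection{Plan of the paper}

Section~\ref{sec_thm} derives Theorem~\ref{thm1} from the two propositions, and Section~\ref{sec_crit} contains the proof of Proposition~\ref{prop1}. Sections~\ref{sec_shifts}--\ref{sec_end} establish Proposition~\ref{prop2}.

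\subsection{Notation}

We write $e(x)=e^{2\pi ix}$ and $[R]=\{0,1,\ldots,R-1\}$. The distance from $x$ to $Q\Z$ is $\norm{x}_Q$, and $\norm{x}=\norm{x}_1$. For vectors, $|\bm r|$ is the sum of the coordinates and $\langle\bm r,\bm k\rangle=\sum_j r_jk_j$. The symbol $\E$ stands for the average over a finite set. From Section~\ref{sec_shifts} on, $N$ is sufficiently large, and the symbols $O$, $o$, $\ll$, $\asymp$ may depend on $a,c,\gamma,\varepsilon$ only.

\section{Proof of Theorem~\ref{thm1}}\label{sec_thm}

Let $F(n)=u(n^c)$ and $0<\varepsilon<1$. For primes $p>q$ we have
$$
	F(pn)F(qn)=u(an^c)\,u(\gamma an^c),\qquad a=p^c,\quad\gamma=(q/p)^c.
$$
Different pairs give different values of $\gamma$, so only finitely many pairs have $\gamma\in\Gamma(c,\varepsilon)$. For any other pair, Proposition~\ref{prop2} with $N=X/2,X/4,\ldots$ gives~\eqref{corr}. By Proposition~\ref{prop1}, $\sum_{n\les N}g(n)u(n^c)=o(N)$, which is~\eqref{general}. The theorem is the case $g=\mu$, since $\sum_{n\les N}\mu(n)=o(N)$ by the prime number theorem. \qed

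\section{Proof of Proposition~\ref{prop1}}\label{sec_crit}

We follow K\'atai~\cite{Kat}. Fix $0<\varepsilon<1$, and let $\mathbb P_i$ be the set of primes in $(2^i,2^{i+1}]$. For all large $i$ we have $|\mathbb P_i|\ges1/\varepsilon$, and~\eqref{corr} holds for all $p>q$ in $\mathbb P_i$. Take a finite union $\mathcal P$ of such sets with $A:=\sum_{p\in\mathcal P}1/p\ges1/\varepsilon$. In this section $N$ is large in terms of $\varepsilon$, $\mathcal P$ and $F$, and the implied constants are absolute.

Let $\nu(n)$ count the primes of $\mathcal P$ dividing $n$. The periodic function $(\nu(n)-A)^2$ has mean $\sum_{p\in\mathcal P}p^{-1}(1-p^{-1})<A$, so $\sum_{n\les N}|\nu(n)-A|\les N\sqrt A$. Since $g(pn)=g(p)g(n)$ unless $p\mid n$, and $\sum_p p^{-2}<1$, we obtain
$$
	A\sum_{n\les N}g(n)F(n)=\sum_{n\les N}\nu(n)g(n)F(n)+O(N\sqrt A)=\sum_iS_i+O(N\sqrt A),
$$
where
$$
	S_i:=\sum_{n\les N/2^i}g(n)\sum_{\substack{p\in\mathbb P_i\\ p\les N/n}}g(p)F(pn).
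$$
The Cauchy--Schwarz inequality and~\eqref{corr} give
$$
	|S_i|^2\les\frac N{2^i}\sum_{p,q\in\mathbb P_i}\biggl|\sum_{n\les N/\max(p,q)}F(pn)F(qn)\biggr|
	\les\frac{N^2}{4^i}\bigl(|\mathbb P_i|+2\varepsilon|\mathbb P_i|^2\bigr)\les3\varepsilon\frac{N^2|\mathbb P_i|^2}{4^i}.
$$
As $\sum_i|\mathbb P_i|/2^i\les2A$, it follows that $\sum_{n\les N}g(n)F(n)\ll\sqrt\varepsilon\,N$. \qed

\section{Proof of Proposition~\ref{prop2}: construction of the shifts}\label{sec_shifts}

From now on $f(x):=ax^c$, so that $f'\asymp N^{c-1}$ and $f''\asymp N^{c-2}$ on $[N,3N]$. Replacing $n$ by $n+k$ adds about $kf'(n)$ to $f(n)$. We show that, at three given frequencies, this increment can usually be made to imitate a prescribed number $\tau$.

\begin{lemma}\label{shifts}
	Let $\tau>0$ and $\theta_1,\theta_2,\theta_3\in[0,1]$, and let $M\ges2$ be an integer with $M^{11}\les N^{2-c}$. For all but $O(N/M+N^{2-c})$ integers $n\in(N,2N]$, there is an integer $0\les k\les\tau M^{11}$ such that
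	$$
		\norm{\theta_i\bigl(kf'(n)-\tau\bigr)}\les\frac{\tau+1}{M}\qquad(i=1,2,3).
	$$
\end{lemma}

\begin{proof}
	We split the integers of $(N,2N]$ into consecutive runs, from left to right. Suppose that a run starts at $n_0$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\les q\les M^9$ with
	$$
		\norm{q\theta_if'(n_0)}\les M^{-3}\qquad(i=1,2,3).
	$$
	Let the run consist of all $n\in[n_0,2N]$ for which the increasing function
	$$
		z(n):=q\bigl(f'(n)-f'(n_0)\bigr)\asymp qN^{c-2}(n-n_0)
	$$
	is at most $M^{-1}$.

	Put $T=N^{2-c}/(qM^2)\ges1$. Unless the run is the last one, it has $\asymp MT$ elements, of which $O(T)$ satisfy $z(n)<M^{-2}$. The last run has $O(N^{2-c})$ elements. Hence $M^{-2}\les z(n)\les M^{-1}$ for all but $O(N/M+N^{2-c})$ integers $n$.

	For such $n$, take $l=\floor{\tau/z(n)}\les\tau M^2$ and $k=lq$. Then
	$$
		kf'(n)-\tau=l\cdot qf'(n_0)+\bigl(lz(n)-\tau\bigr).
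	$$
	After multiplication by $\theta_i$, the first term is within $lM^{-3}\les\tau/M$ of an integer, and the second is at most $1/M$ in absolute value.
\end{proof}

\section{Proof of Proposition~\ref{prop2}: blocks of digits}\label{sec_blocks}

Let $P\ges4$ be a power of two. It will be chosen in Section~\ref{sec_end} in terms of $c$ and $\varepsilon$ only. Let $\Gamma$ be the set of fractions in $(0,1)$ with denominator at most $P^2$, and fix $\gamma\in(0,1)\setminus\Gamma$. The positive multiples of $\gamma$ come within $P^{-2}$ of every point of $\R/\Z$, so $\norm{\gamma i+\gamma/P}\les P^{-2}$ for some integer $i\ges1$. The number $\tau_0:=1+Pi$ is independent of $N$ and satisfies
\begin{equation}\label{tau}
	\tau_0\equiv1\pmod P,\qquad\norm{\gamma\tau_0}_P\les1/P.
\end{equation}

Put $m=\lceil50/(2-c)\rceil$, let $B$ be the largest power of two with $B^m\les N$, and set
$$
	H=B^{23},\qquad P_{-1}=1,\qquad P_j=PB^j\quad(0\les j\les m).
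$$
Thus $B\to+\infty$, $B^{50}\les N^{2-c}$, $H=o(N)$ and $P_m\asymp N$.

For $0\les j\les m$, the function $u_j(x):=u(x/P_{j-1})\,u(x/P_j)$ is the sign contributed by the binary digits of $x$ with weights in $[P_{j-1},P_j)$. It has period $P_j$, and is constant between consecutive multiples of $P_{j-1}$. Hence, for $x,y\ges0$,
\begin{equation}\label{carry}
	u_j(x+y)=u_j(x)\qquad\text{whenever}\qquad\norm{y}_{P_j}<\norm{x}_{P_{j-1}}.
\end{equation}
Let $\ell(n)\in[P]$ be the residue of $\floor{f(n)}$ modulo $P$, so that $u_0(f(n))=u(\ell(n))$. The summand in Proposition~\ref{prop2} factors as
\begin{equation}\label{factor}
	\Phi(n):=u(f(n))\,u(\gamma f(n))=u(\ell(n))\,V_0(n)\cdots V_m(n)\,W(n),
\end{equation}
where
\begin{gather*}
	V_0(n):=u_0(\gamma f(n)),\qquad V_j(n):=u_j(f(n))\,u_j(\gamma f(n))\quad(1\les j\les m),\\
	W(n):=u(f(n)/P_m)\,u(\gamma f(n)/P_m).
\end{gather*}

To rule out carries between the blocks, call an integer $n$ \textit{safe} if
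\begin{equation}\label{safe}
	\norm{f(n)}_{P_j}>\frac{2P_j}{P}\quad\text{and}\quad\norm{\gamma f(n)}_{P_j}>\frac{2P_j}{P}\qquad\text{for all }-1\les j\les m.
\end{equation}

\begin{lemma}\label{unsafe}
	At most $\bigl(8(m+2)/P+o(1)\bigr)N$ integers in $(N,2N]$ are unsafe.
\end{lemma}

\begin{proof}
	Each of the $2(m+2)$ conditions in~\eqref{safe} has the form $\norm{\theta n^c}>2/P$, where $N^{-1}\ll\theta\ll1$. The second derivative test~\cite[Theorem~2.2]{GK} states that if $|\phi''|\asymp\lambda$ on $[N,2N]$, then $\sum_{N<n\les2N}e(\phi(n))\ll N\lambda^{1/2}+\lambda^{-1/2}$. For each fixed integer $h\ne0$ it gives
	$$
		\sum_{N<n\les2N}e(h\theta n^c)\ll_h N^{c/2}+N^{(3-c)/2}=o(N).
	$$
	By Weyl's criterion, the distribution of the points $\theta n^c \bmod 1$, $N<n\les2N$, tends to Lebesgue measure. So each condition fails for $(4/P+o(1))N$ values of $n$.
\end{proof}

\begin{lemma}\label{step}
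	For all but $o(N)$ integers $n\in(N,2N]$, there are nonnegative integers $k_0,\ldots,k_m\ll B^{22}$ such that, for every safe $n'\in[n,n+2H)$ and every $0\les j\les m$,
	$$
		\ell(n'+k_j)=\ell(n')+1,\qquad V_j(n'+k_j)=V_j(n'),\qquad W(n'+k_j)=W(n').
	$$
\end{lemma}

\begin{proof}
	Put $\tau_1=\dots=\tau_m=1$. For each $0\les j\les m$, apply Lemma~\ref{shifts} with
	$$
		M=B^2,\qquad\tau=\tau_j,\qquad(\theta_1,\theta_2,\theta_3)=(1/P,\ 1/P_j,\ \gamma/P_j).
	$$
	This provides $k_0,\ldots,k_m$ for all but $o(N)$ values of $n$. Fix $j$ and a safe $n'\in[n,n+2H)$. By the mean value theorem,
	$$
		y:=f(n'+k_j)-f(n')=k_jf'(n)+O(k_jHN^{c-2})=k_jf'(n)+O(B^{-5}).
	$$
	Hence $\norm{\theta_i(y-\tau_j)}\ll B^{-2}$ for $i=1,2,3$. Since $\tau_j\equiv1\pmod P$ and $P_j/B^2=o(P_{j-1})$, we get
	\begin{equation}\label{increment}
		\norm{y-1}_P=o(1),\qquad\norm{y-\tau_j}_{P_j}+\norm{\gamma y-\gamma\tau_j}_{P_j}=o(P_{j-1}).
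	\end{equation}

	As $n'$ is safe, $\norm{f(n')}>2/P$. So the first relation in~\eqref{increment} gives $\ell(n'+k_j)\equiv\ell(n')+1\pmod P$. This congruence is an equality, because $\norm{f(n')}_P>2$ excludes $\ell(n')=P-1$.

	If $j\ges1$, then $P_{j-1}\ges P$, and~\eqref{increment} gives
	$$
		\max\bigl(\norm{y}_{P_j},\norm{\gamma y}_{P_j}\bigr)\les1+o(P_{j-1})<2P_{j-1}/P.
	$$
	If $j=0$, then~\eqref{tau} and~\eqref{increment} give $\norm{\gamma y}_{P_0}\les1/P+o(1)<2P_{-1}/P$. In both cases $V_j(n'+k_j)=V_j(n')$, by~\eqref{carry} and~\eqref{safe}.

	Finally, $0\les y\ll B^{22}N^{c-1}=o(P_m)$. By~\eqref{safe}, the integer parts of $f/P_m$ and $\gamma f/P_m$ are the same at $n'$ and $n'+k_j$. Hence so is $W$.
\end{proof}

\section{Proof of Proposition~\ref{prop2}: box norm estimate}\label{sec_box}

The cancellation comes from the following variant of Konieczny's theorem~\cite{Kon}. The recursion on digits is his, and so is the pair of cubes of opposite signs, which he uses for the Rudin--Shapiro sequence. Taking a supremum over translates lets us dispense with his Markov chain.

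\begin{lemma}\label{box}
	For every integer $d\ges2$ and every $\eta>0$ there is an integer $R\ges1$ with the following property. If $y\ges0$ is an integer, and $b_1,\ldots,b_d:[R]^d\to[-1,1]$ are such that $b_j(\bm r)$ does not depend on $r_j$, then
	\begin{equation}\label{box_ineq}
		\biggl|\E_{\bm r\in[R]^d}u(y+|\bm r|)\,b_1(\bm r)\cdots b_d(\bm r)\biggr|\les\eta.
	\end{equation}
\end{lemma}

\begin{proof}
	For $\bm r^0,\bm r^1\in[R]^d$ and $\omega\in\{0,1\}^d$, write $\bm r^\omega=(r_1^{\omega_1},\ldots,r_d^{\omega_d})$. The Gowers--Cauchy--Schwarz inequality~\cite[Lemma~B.2]{GT}, which amounts to one application of Cauchy--Schwarz in each coordinate, states that any functions $g_\omega:[R]^d\to\R$ satisfy
	\begin{equation}\label{GCS}
		\biggl|\E_{\bm r^0,\bm r^1}\prod_\omega g_\omega(\bm r^\omega)\biggr|\les\prod_\omega\norm{g_\omega}_\square,
		\qquad\text{where}\quad\norm{g}_\square^{2^d}:=\E_{\bm r^0,\bm r^1}\prod_\omega g(\bm r^\omega).
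	\end{equation}
	Let $\beta(R)$ be the supremum of $\norm{g}_\square^{2^d}$ over the functions $g(\bm r)=u(y+|\bm r|)$ on $[R]^d$, with $y=0,1,2,\ldots$ In~\eqref{GCS} take $g_{\bm0}$ to be such a function, $g_\omega=b_j$ when $\omega$ is the $j$-th unit vector, and $g_\omega=1$ otherwise. This bounds the left side of~\eqref{box_ineq} by $\beta(R)^{1/2^d}$. It therefore suffices to prove that
	\begin{equation}\label{contraction}
		\beta(LR)\les(1-2L^{-2d})\,\beta(R),\qquad L:=2^{d+2},
	\end{equation}
	since we may then take $R$ to be a large power of $L$.

	Fix $y$, and write the points of $[LR]^d$ as $\bm v+L\bm r$ with $\bm v\in[L]^d$, $\bm r\in[R]^d$. Given $\bm v^0,\bm v^1$, define integers $x_\omega\in[L]$ and $y_\omega\ges0$ by $y+|\bm v^\omega|=x_\omega+Ly_\omega$. Then the $2^d$-th power of the box norm on $[LR]^d$ equals
	$$
		\E_{\bm v^0,\bm v^1}\biggl(\prod_\omega u(x_\omega)\cdot\E_{\bm r^0,\bm r^1}\prod_\omega u(y_\omega+|\bm r^\omega|)\biggr).
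	$$
	By~\eqref{GCS}, each of the $L^{2d}$ terms of the outer average is at most $\beta(R)$ in absolute value. To obtain~\eqref{contraction} we exhibit two terms that cancel.

	Choose $z\in[2^{d+1}]$ with $2^{d+1}\mid y+z$. For $\delta\in\{0,1\}$ consider
	$$
		\bm v^0=(z+\delta,0,\ldots,0),\qquad\bm v^1=\bm v^0+(1,2,4,\ldots,2^{d-1}).
	$$
	The numbers $y+|\bm v^\omega|$ are then $y+z+\delta+i$, with $i\in[2^d]$. They all lie in $[y+z,\,y+z+2^{d+1})$, so $y_\omega$ depends neither on $\omega$ nor on $\delta$. Thus the two inner averages coincide. The two signs $\prod_\omega u(x_\omega)$ have ratio $u(x+2^d)/u(x)=-1$, where $x\in\{0,2^{d+1}\}$ is the residue of $y+z$ modulo $L$.
\end{proof}

\section{Proof of Proposition~\ref{prop2}: choice of the parameters}\label{sec_end}

Let $R$ be given by Lemma~\ref{box} with $d=m+1$ and $\eta=\varepsilon/3$, and let $P$ be the least power of two with
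$$
	P\ges48(m+2)R^{m+1}/\varepsilon.
$$
The numbers $m,R,P$, and hence the set $\Gamma$, depend only on $c$ and $\varepsilon$.

Take $n$ and $\bm k=(k_0,\ldots,k_m)$ as in Lemma~\ref{step}. For $\bm r\in[R]^{m+1}$ we have $0\les\langle\bm r,\bm k\rangle\ll B^{22}=o(H)$, and so
\begin{equation}\label{grids}
	\sum_{h\in[H]}\Phi(n+h)=\sum_{h\in[H]}\ \E_{\bm r\in[R]^{m+1}}\Phi\bigl(n+h+\langle\bm r,\bm k\rangle\bigr)+o(H).
\end{equation}
For each $h$, the points $n+h+\langle\bm r,\bm k\rangle$ form a grid inside $[n,n+2H)$. Suppose that they are all safe. By Lemma~\ref{step}, on this grid $W$ is constant, $V_j$ does not depend on $r_j$, and $\ell$ equals $\ell(n+h)+|\bm r|$. By~\eqref{factor} and Lemma~\ref{box}, the average over $\bm r$ in~\eqref{grids} is then at most $\varepsilon/3$ in absolute value.

Let $U(n)$ be the number of unsafe integers in $[n,n+2H)$. For each $\bm r$, the point $n+h+\langle\bm r,\bm k\rangle$ is unsafe for at most $U(n)$ values of $h$. Therefore
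$$
	\biggl|\frac1H\sum_{h\in[H]}\Phi(n+h)\biggr|\les\frac\varepsilon3+R^{m+1}\frac{U(n)}H+o(1),
$$
uniformly for all but $o(N)$ integers $n\in(N,2N]$. We sum over $n$, bounding the exceptional terms by $1$. Since $H=o(N)$, Lemma~\ref{unsafe} gives
$$
	\sum_{N<n\les2N}\frac{U(n)}H\les\Bigl(\frac{16(m+2)}P+o(1)\Bigr)N.
$$
By the choice of $P$ we conclude that, for large $N$,
$$
	\biggl|\sum_{N<n\les2N}\Phi(n)\biggr|\les\sum_{N<n\les2N}\biggl|\frac1H\sum_{h\in[H]}\Phi(n+h)\biggr|+O(H)\les\Bigl(\frac{2\varepsilon}3+o(1)\Bigr)N\les\varepsilon N.
$$
This proves Proposition~\ref{prop2}, and with it Theorem~\ref{thm1}. \qed

\end{document}
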